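\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.15in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\Zd}{\mathbb{Z}^d}
\newcommand{\En}{\mathcal{E}}
\numberwithin{equation}{section}

\title{Transience of scale-free percolation without renormalization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Scale-free percolation is a random graph on $\Zd$ with long edges and heavy-tailed vertex weights. Heydenreich, Hulshof, and Jorritsma proved that its infinite cluster is transient throughout the supercritical phase if the degree exponent lies in $(1,2)$ or the spatial decay exponent lies in $(d,2d)$. We give a short proof that needs neither renormalization nor estimates on clusters in finite boxes. In the first regime we write down a flow. In the second we integrate a differential inequality for the effective resistance, which shows more generally that an arbitrarily weak long-range sprinkling makes the infinite clusters of any locally finite stationary graph transient.
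\end{abstract}

\maketitle

\section{Introduction}

Many spatial networks have two features that a lattice lacks: \emph{hubs}, which have far more neighbours than a typical vertex, and \emph{long edges}, which join distant regions in one step. Either feature can allow a random walk to escape to infinity, even in dimensions one and two. The following model, due to Deijfen, van der Hofstad, and Hooghiemstra \cite{DHH}, has both.

\begin{definition}[Scale-free percolation]
Let $d\ge1$ and $\alpha,\lambda>0$, and let $(W_x)_{x\in\Zd}$ be independent copies of a positive random variable $W$. Given these weights, \emph{scale-free percolation} (SFP) joins each pair $e=\{x,y\}$ of distinct vertices independently with probability
\[
1-\exp(-\lambda W_xW_yJ_e),\qquad\text{where } J_e:=\|x-y\|_1^{-\alpha}.
\]
The case $W\equiv1$ is \emph{long-range percolation} (LRP) with intensity $\lambda$.
\end{definition}

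As in \cite{HHJ}, our only assumption on the weights is that for some $\tau>1$ and $c>0$,
\begin{equation}\label{e:weights}
\P(W\ge w)\ge cw^{-(\tau-1)}\wedge1\qquad\text{for all }w>0.
\end{equation}
In particular $W\ge w_0:=c^{1/(\tau-1)}$ almost surely. We put
\[
\gamma:=\frac{\alpha(\tau-1)}{d}.
\]
For exact power-law weights, $\gamma$ is the tail exponent of the degrees whenever these are finite \cite{DHH}.

We recall two basic features of the model. By ergodicity and monotonicity there is a threshold $\lambda_c\in[0,\infty]$ such that almost surely an infinite cluster exists if $\lambda>\lambda_c$, and none exists if $\lambda<\lambda_c$. The infinite cluster is almost surely unique. This is an instance of the theorem of Gandolfi, Keane, and Newman \cite{GKN}, which gives uniqueness for any stationary random graph on $\Zd$ in which each pair has positive conditional probability of being an edge, given the states of all other pairs. Here and below, \emph{stationary} means invariant in law under translations of $\Zd$.

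\section{Main results}

\subsection*{Transience}
A connected, locally finite graph is \emph{transient} if simple random walk on it has a positive chance of never revisiting its initial vertex, and \emph{recurrent} otherwise. We use three textbook facts about such graphs \cite[Chapter 2]{LP}:
\begin{itemize}
\item a graph with a transient subgraph is transient;
\item a graph that carries a unit flow of finite energy from a vertex to infinity is transient;
\item on a recurrent graph, for each vertex $o$, there are finitely supported functions $f$ with $f(o)=1$ and arbitrarily small Dirichlet energy.
\end{itemize}
Since \eqref{e:weights} allows infinite degrees, we call an arbitrary graph transient if it has a connected, locally finite, transient subgraph.

Our purpose is to give a simple proof of the following theorem.

\begin{theorem}[Heydenreich, Hulshof \& Jorritsma, {\cite[Theorem 2.3]{HHJ}}]\label{t:main}
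Let $d\ge1$, let the weights satisfy \eqref{e:weights}, and suppose that $1<\gamma<2$ or $d<\alpha<2d$. For every $\lambda>\lambda_c$, the infinite cluster of SFP is almost surely transient.
\end{theorem}

The case $\gamma<2$ takes a paragraph. The difficulty is the case $d<\alpha<2d$ with $\lambda$ close to $\lambda_c$, where all we are given is that an infinite cluster exists. We show that this information can be used directly.

\begin{theorem}[Transience by sprinkling]\label{t:sprinkling}
Let $d\ge1$, $d<\alpha<2d$, and $T>0$. Let $H$ be a stationary, locally finite random graph on $\Zd$, and let $G_T$ be the union of $H$ and an independent LRP with intensity $T$. Almost surely, every infinite cluster of $H$ lies in a transient cluster of $G_T$.
\end{theorem}

No independence, ergodicity, uniqueness, or correlation inequality is assumed for $H$.

The idea is to add the new edges in continuous time and watch the resistance $R$ between the origin and a distant boundary. If $R$ is large, then many vertices have nearly the same voltage as the origin, simply because its cluster is infinite. Since $\alpha<2d$, edges that bridge the voltage drop around such a large set arrive at a high rate. In effect $R$ decreases at speed at least of order $R^{1+\eta}$ for some $\eta>0$, and so it is of order one at time $T$, however large it was at time $0$.

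\subsection*{Related results}

\subsubsection*{Earlier proofs}
Berger \cite{Berger} proved transience for LRP with $d<\alpha<2d$ by two renormalizations in the style of Newman and Schulman \cite{NS}. The first produces large clusters in finite boxes. The second builds a transient hierarchical subgraph at high intensity, and a coarse-graining links the two. For $d<\alpha<2d$, the proof in \cite{HHJ} imports both, the first in the version of Deprez, Hazra, and W\"uthrich \cite{DHW}. For $\gamma<2$ it sets up a further renormalization and coarse-graining.

Gracar, Heydenreich, M\"onch, and M\"orters \cite{GHMM} and M\"onch \cite{Monch} treat more general connection rules, and Moreno Alonso and Komj\'athy \cite{MK} treat LRP on transitive graphs of polynomial growth. These works also use renormalization to find large clusters in finite regions. That yields information beyond transience, such as continuity of the percolation probability, which our argument does not provide. For LRP in $d\ge3$ one can instead truncate to a finite-range model \cite{Baumler2,Monch2}, but this route is closed for $d\le2$, where finite-range graphs are recurrent.

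\subsubsection*{Origin of the ingredients}
For $\gamma<2$ we combine two known ideas: linking heavy vertices in consecutive annuli \cite{DHH}, and spreading a flow uniformly over sets of exponentially growing size, as B\"aumler \cite[Section 2.1]{Baumler} does for deterministic conductances. Sprinkling on top of a general subgraph of the nearest-neighbour lattice is studied in \cite{BHS,BT}. Lemma \ref{l:thick} below is an application of the mass-transport principle \cite[Chapter 8]{LP}. Lemma \ref{l:energy} uses the telescoping of averages familiar from Sobolev inequalities \cite{HK}, and Lemma \ref{l:resistance}(b) is a variational form of the Sherman--Morrison formula. Differential inequalities are a classical tool in percolation, see e.g.\ \cite{AB}. To our knowledge, the inequality \eqref{e:drift} and Theorem \ref{t:sprinkling} are new.

\subsection*{Organization}
Section \ref{s:prelim} contains three elementary lemmas. We prove Theorem \ref{t:sprinkling} in Section \ref{s:sprinkling} and Theorem \ref{t:main} in Section \ref{s:main}.

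\section{Preliminaries: thick vertices, energy, and resistance}\label{s:prelim}

In this section and the next we assume $d<\alpha<2d$, and we fix
\[
\delta:=\frac{2d-\alpha}{4d}\in(0,1)\qquad\text{and}\qquad\varepsilon\in(0,1).
\]
For $e=\{y,z\}$ we write $\nabla_ef:=|f(y)-f(z)|$. The box $Q_k(x):=\{y\in\Zd:\|y-x\|_\infty<2^k\}$ has between $2^{dk}$ and $2^{d(k+1)}$ vertices, and $Q_0(x)=\{x\}$.

The first lemma says that under a stationary labelling, a typical vertex sees on every scale many vertices whose label is no larger than its own.

\begin{lemma}[Most vertices are thick]\label{l:thick}
Let $\rho$ be a random metric on $\Zd$, possibly taking the value $\infty$, whose open balls $B(x,r)$ are finite. Let $\ell\colon\Zd\to[0,\infty]$ be random, with $(\rho,\ell)$ stationary, and let $p>0$. Call $x$ \emph{thick} if
\begin{equation}\label{e:thick}
\big|\{y\in B(x,2^k):\ell(y)\le\ell(x)\}\big|\ge\varepsilon2^{(1-\delta)pk}
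\end{equation}
for all integers $k\ge0$. Then, with $K$ depending only on $p$ and $\delta$,
\[
\P\big(0\text{ is not thick, and }|B(0,2^k)|\ge2^{pk}\text{ for all }k\ge0\big)\le K\varepsilon.
\]
\end{lemma}

\begin{proof}
For $k=0$, \eqref{e:thick} always holds. Fix $k\ge1$ and call $x$ \emph{bad} if \eqref{e:thick} fails for this $k$ while $|B(x,2^{k-1})|\ge2^{p(k-1)}$. There are at most $\varepsilon2^{(1-\delta)pk}$ bad vertices in $B(0,2^{k-1})$: if $x$ has the largest label among them, then the left side of \eqref{e:thick} counts them all. By stationarity,
\begin{align*}
2^{p(k-1)}\,\P(0\text{ is bad})&\le\sum_x\P\big(0\text{ is bad},\ \rho(0,x)<2^{k-1}\big)\\
&=\sum_x\P\big({-x}\text{ is bad},\ \rho(-x,0)<2^{k-1}\big)\le\varepsilon2^{(1-\delta)pk}.
\end{align*}
Thus $\P(0\text{ is bad})\le\varepsilon2^{p-\delta pk}$. Now sum over $k$.
\end{proof}

The other two lemmas are deterministic. The next one is where we use $\alpha<2d$.

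\begin{lemma}[Long-range energy]\label{l:energy}
Let $\varnothing\ne S\subset A\subset\Zd$, and suppose that $|A\cap Q_k(x)|\ge\varepsilon2^{(1-\delta)dk}$ for all $x\in S$ and $k\ge0$. If $h\colon\Zd\to\mathbb R$ has finite support and $h\ge1/2$ on $S$, then
\[
D:=\sum_{e\subset A}J_e(\nabla_eh)^2\ge b|S|^\delta,
\]
where the sum is over all pairs in $A$, and $b=b(d,\alpha,\varepsilon)>0$.
\end{lemma}

\begin{proof}
We write $C$ for constants depending only on $d,\alpha,\varepsilon$. Pick $X$ uniformly from $S$ and, given $X$, pick $Y_k$ uniformly from $A\cap Q_k(X)$, independently for each $k\ge0$. Let $m_k:=\E h(Y_k)$. Then $m_0\ge1/2$, and $m_k\to0$ because $h$ has finite support. For $k\ge1$,
\[
(m_{k-1}-m_k)^2\le\E\big[(h(Y_{k-1})-h(Y_k))^2\big]\le\frac{C2^{-2(1-\delta)dk}}{|S|}\sum_{x\in S}\ \sum_{e\subset A\cap Q_k(x)}(\nabla_eh)^2.
\]
Every pair $e$ on the right satisfies $1\le C2^{\alpha k}J_e$, and it occurs for at most $|S|\wedge2^{d(k+1)}\le C|S|^{1-\delta}2^{\delta dk}$ values of $x$. Since $\alpha-2d+3\delta d=-\delta d$, we obtain
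\[
(m_{k-1}-m_k)^2\le C2^{-\delta dk}|S|^{-\delta}D.
\]
Taking square roots and summing over $k$ gives $1/2\le C(|S|^{-\delta}D)^{1/2}$.
\end{proof}

Now let $G$ be a locally finite graph on $\Zd$, with graph distance $d_G$ and Dirichlet energy $\En(f):=\sum_{e\in G}(\nabla_ef)^2$. Suppose that $\Zd$ is partitioned into finite \emph{tiles}, and let $\Lambda$ be the tile of the origin. The effective resistance $R_G(x)\in(0,\infty]$ from $x$ to the outside of its tile is given by
\begin{equation}\label{e:R}
1/R_G(x):=\min\{\En(f): f(x)=1,\ f=0\text{ outside the tile of }x\}.
\end{equation}
By truncation and compactness, the minimum is attained by a $[0,1]$-valued function. Adding edges cannot increase $R_G(x)$, and $R_G(x)<\infty$ if the cluster of $x$ is infinite. If $f$ vanishes outside $\Lambda$, then
\begin{equation}\label{e:point}
f(x)^2\le R_G(x)\,\En(f)\qquad\text{whenever }R_G(x)<\infty.
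\end{equation}
For $x\in\Lambda$ this follows from \eqref{e:R} by scaling, and for $x\notin\Lambda$ it is trivial.

\begin{lemma}[Adding one edge]\label{l:resistance}
Suppose that $R:=R_G(0)\in[1,\infty)$. Let $h$ be a $[0,1]$-valued minimizer in \eqref{e:R} for $x=0$, and let $A:=\{x:R_G(x)\le4R\}$.
\begin{enumerate}
\item[(a)] If $d_G(0,x)\le R/4$, then $h(x)\ge1/2$ and $x\in A$.
\item[(b)] If a pair $e\subset A$ is not an edge of $G$, then
\[
\frac1{R_{G+e}(0)}\ge\frac1R\Big(1+\frac{(\nabla_eh)^2}{25}\Big).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Cauchy--Schwarz along a shortest path gives $|f(x)-f(0)|\le\frac12\sqrt{R\,\En(f)}$ for every $f$ vanishing outside $\Lambda$. Taking $f=h$ shows that $h(x)\ge1/2$, so $x\in\Lambda$. For general $f$, we add \eqref{e:point} at the origin and get $|f(x)|\le\frac32\sqrt{R\,\En(f)}$. Hence $R_G(x)\le9R/4$.

(b) Write $e=\{y,z\}$. Let $f$ be a minimizer for the origin in $G+e$, and let $g:=f-h$. The function $h+sg$ is admissible in \eqref{e:R} for all real $s$, so $\En(h+sg)$ is smallest at $s=0$. Therefore $\En(f)=\En(h)+\En(g)$, and
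\[
\Delta:=\frac1{R_{G+e}(0)}-\frac1R=\En(g)+(\nabla_ef)^2.
\]
Applying \eqref{e:point} to $g$ at $y,z\in A$, we conclude that
\[
\nabla_eh\le\nabla_ef+|g(y)|+|g(z)|\le\sqrt\Delta+4\sqrt{R\Delta}\le5\sqrt{R\Delta}.\qedhere
\]
\end{proof}

\section{Sprinkling: proof of Theorem \ref{t:sprinkling}}\label{s:sprinkling}

Give each pair $e$ an independent exponential clock of rate $J_e$. Let $G_t$ be the simple graph consisting of $H$ and the pairs whose clocks have rung by time $t$. It is locally finite because $\alpha>d$. Independently, tile $\Zd$ by a grid of cubes of side $N$ with a uniformly random shift, so that the graph and the tiling are jointly stationary. We abbreviate $R_t:=R_{G_t}$. No constant below depends on $N$ or $t$.

Let $I$ be the event that the cluster of $0$ in $H$ is infinite. By stationarity, it suffices to prove that
\begin{equation}\label{e:goal}
q:=\P(I,\text{ and the cluster of $0$ in $G_T$ is recurrent})=0.
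\end{equation}

\medskip
\textbf{Step 1: a likely event.}
Fix $t$. Call a vertex \emph{dense} if it is thick for the $\ell_\infty$-metric, the labels $R_t$, and $p=d$. Let $I_t$ be the event that $I$ occurs and that, for every $k\ge0$, at least $\varepsilon2^{(1-\delta)k}$ dense vertices $x$ satisfy $d_{G_t}(0,x)<2^k$. Then
\begin{equation}\label{e:likely}
\P(I\setminus I_t)\le K'\varepsilon,\qquad K'=K'(d,\alpha).
\end{equation}
To see this, apply Lemma \ref{l:thick} twice. The first application bounds the probability that $0$ is not dense. For the second, take the metric $d_{G_t}$ and $p=1$, with label $0$ on dense vertices and $1$ on the others. On $I$, the open ball of radius $2^k$ around $0$ has at least $2^k$ vertices, as the lemma requires. If $I$ occurs and $0$ is thick in both senses, then $I_t$ occurs.

\medskip
\textbf{Step 2: the differential inequality.}
Let $\eta:=\delta(1-\delta)$ and $M\ge2$, and define
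\[
F(G):=R_G(0)^{-\eta}\wedge M^{-\eta},\qquad L_t:=\sum_{e\notin G_t}J_e\big(F(G_t+e)-F(G_t)\big).
\]
All terms of $L_t$ are non-negative. We claim that there are $\kappa>0$ and $M_0$, depending only on $d,\alpha,\varepsilon$, such that for $M\ge M_0$,
\begin{equation}\label{e:drift}
L_t\ge\kappa\qquad\text{on the event }I_t\cap\{R_t(0)\ge2M\}.
\end{equation}

On this event, let $R\in[4,\infty)$, $h$, and $A$ be as in Lemma \ref{l:resistance} for the graph $G_t$. Choose $k\ge0$ with $R/8<2^k\le R/4$, and let $S$ be the set of dense vertices $x$ with $d_{G_t}(0,x)<2^k$. Then $|S|\ge\varepsilon(R/8)^{1-\delta}$. By Lemma \ref{l:resistance}(a), $S\subset A$ and $h\ge1/2$ on $S$. If $x\in S$, then $A$ contains every $y$ with $R_t(y)\le R_t(x)$. As the vertices of $S$ are dense, Lemma \ref{l:energy} applies and gives
\[
\sum_{e\subset A}J_e(\nabla_eh)^2\ge2b'R^\eta,\qquad b'=b'(d,\alpha,\varepsilon)>0.
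\]
Since $J_e\le1$, the edges of $G_t$ contribute at most $\En(h)=1/R\le1$ to this sum. If we choose $M_0\ge2$ with $b'M_0^\eta\ge1$, then the pairs not in $G_t$ contribute at least $b'R^\eta$.

For such a pair $e\subset A$, put $u:=(\nabla_eh)^2/25\le1$. We have $(1+u)/R\le1/M$, so Lemma \ref{l:resistance}(b) yields
\[
F(G_t+e)-F(G_t)\ge R^{-\eta}\big((1+u)^\eta-1\big)\ge\frac{\eta u}{2}R^{-\eta}=\frac{\eta}{50}R^{-\eta}(\nabla_eh)^2.
\]
Multiplying by $J_e$ and summing proves \eqref{e:drift} with $\kappa=\eta b'/50$.

\medskip
\textbf{Step 3: integration.}
Given $H$ and the tiling, $F(G_t)$ depends only on the clocks of the pairs that meet $\Lambda$, and these have finite total rate. The forward equation for a Markov chain with bounded rates therefore gives $\E F(G_T)-\E F(G_0)=\int_0^T\E L_t\,dt$. Using $0\le F\le M^{-\eta}$, then \eqref{e:drift}, and then \eqref{e:likely} together with $R_t(0)\ge R_T(0)$, we find
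\[
M^{-\eta}\ge\kappa\int_0^T\P\big(I_t,\ R_t(0)\ge2M\big)\,dt\ge\kappa T\Big(\P\big(I,\ R_T(0)\ge2M\big)-K'\varepsilon\Big).
\]

If the cluster of $0$ in $G_T$ is recurrent, then some finitely supported $f$ with $f(0)=1$ has energy at most $1/(2M)$ in $G_T$. Given $G_T$, the tile $\Lambda$ contains the support of $f$ with probability tending to $1$ as $N\to\infty$, and in that case $R_T(0)\ge2M$. By Fatou's lemma,
\[
q\le\liminf_{N\to\infty}\P\big(I,\ R_T(0)\ge2M\big)\le K'\varepsilon+\frac{M^{-\eta}}{\kappa T}.
\]
Letting first $M\to\infty$ and then $\varepsilon\to0$ proves \eqref{e:goal}.\qed

\section{Transience: proof of Theorem \ref{t:main}}\label{s:main}

The infinite cluster is unique, so it suffices to show that SFP almost surely has a connected, locally finite, transient subgraph.

\medskip
\textbf{The case $1<\gamma<2$.}
Since $\gamma<2$, we can choose $a$ with $\alpha/2<a<d/(\tau-1)$. Let
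\[
V_n:=\{x\in Q_{n+1}(0)\setminus Q_n(0):W_x\ge2^{an}\}.
\]
By \eqref{e:weights}, the binomial variable $|V_n|$ has mean $\mu_n\ge c2^{(d-a(\tau-1))n}$ for large $n$. Chebyshev's inequality gives $\P(|V_n|<\mu_n/2)\le4/\mu_n$. Both $V_n$ and $V_{n+1}$ lie in $Q_{n+2}(0)$, which has $\ell_1$-diameter at most $d2^{n+3}$, so a union bound gives
\[
\P(\text{some $x\in V_n$ and $y\in V_{n+1}$ are not adjacent})\le2^{2d(n+3)}\exp\big(-\lambda(8d)^{-\alpha}2^{(2a-\alpha)n}\big).
\]
Both bounds are summable. Almost surely, then, there is an $n_0$ such that for all $n\ge n_0$ we have $|V_n|\ge\mu_n/2$ and every vertex of $V_n$ is adjacent to every vertex of $V_{n+1}$. Discard all but one vertex of $V_{n_0}$, and for $n\ge n_0$ send flow $1/(|V_n||V_{n+1}|)$ along each edge from $V_n$ to $V_{n+1}$. This is a unit flow to infinity on a connected, locally finite subgraph, and its energy is
\[
\sum_{n\ge n_0}\frac1{|V_n||V_{n+1}|}<\infty.
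\]

\medskip
\textbf{The case $d<\alpha<2d$.}
Choose $\lambda'\in(\lambda_c,\lambda)$ and let $H$ be SFP with parameter $\lambda'$. It is stationary and almost surely has an infinite cluster.

We first dispose of infinite degrees. Given $W_x=w$, the edges $\{x,y\}$ of $H$ are independent, with probabilities $p_y(w)=\E[1-\exp(-\lambda'wWJ_{\{x,y\}})]$. By concavity and monotonicity, $p_y(w)/p_y(1)$ lies between $1$ and $w$, so the convergence of $\sum_yp_y(w)$ does not depend on $w$. By the Borel--Cantelli lemmas, either all degrees are almost surely finite or all are almost surely infinite. In the latter case $H$ contains an infinite binary tree, and we are done by monotonicity in $\lambda$.

If $H$ is locally finite, we apply Theorem \ref{t:sprinkling} with $T:=(\lambda-\lambda')w_0^2$ and find that $G_T$ almost surely has a transient cluster. Given the weights, the edges $e=\{x,y\}$ of $G_T$ are independent, with probabilities
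\[
1-\exp\big(-(\lambda'W_xW_y+T)J_e\big)\le1-\exp(-\lambda W_xW_yJ_e).
\]
Hence $G_T$ can be realized as a subgraph of SFP with parameter $\lambda$. This completes the proof.\qed

\begin{thebibliography}{99}

\bibitem{AB} M. Aizenman and D.~J. Barsky. Sharpness of the phase transition in percolation models. \emph{Comm. Math. Phys.} 108 (1987), 489--526.

\bibitem{Baumler} J. B\"aumler. Recurrence and transience of symmetric random walks with long-range jumps. \emph{Electron. J. Probab.} 28 (2023), no. 106.

\bibitem{Baumler2} J. B\"aumler. Continuity of the critical value and a shape theorem for long-range percolation. arXiv:2312.04099.

\bibitem{BHS} I. Benjamini, O. H\"aggstr\"om, and O. Schramm. On the effect of adding $\varepsilon$-Bernoulli percolation to everywhere percolating subgraphs of $\Zd$. \emph{J. Math. Phys.} 41 (2000), 1294--1297.

\bibitem{BT} I. Benjamini and V. Tassion. Homogenization via sprinkling. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 53 (2017), 997--1005.

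\bibitem{Berger} N. Berger. Transience, recurrence and critical behavior for long-range percolation. \emph{Comm. Math. Phys.} 226 (2002), 531--558. Corrected version: arXiv:math/0110296.

\bibitem{DHH} M. Deijfen, R. van der Hofstad, and G. Hooghiemstra. Scale-free percolation. \emph{Ann. Inst. Henri Poincar\'e Probab. Stat.} 49 (2013), 817--838.

\bibitem{DHW} P. Deprez, R.~S. Hazra, and M.~V. W\"uthrich. Inhomogeneous long-range percolation for real-life network modeling. \emph{Risks} 3 (2015), 1--23.

\bibitem{GKN} A. Gandolfi, M.~S. Keane, and C.~M. Newman. Uniqueness of the infinite component in a random graph with applications to percolation and spin glasses. \emph{Probab. Theory Related Fields} 92 (1992), 511--527.

\bibitem{GHMM} P. Gracar, M. Heydenreich, C. M\"onch, and P. M\"orters. Recurrence versus transience for weight-dependent random connection models. \emph{Electron. J. Probab.} 27 (2022), no. 60.

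\bibitem{HK} P. Haj{\l}asz and P. Koskela. Sobolev met Poincar\'e. \emph{Mem. Amer. Math. Soc.} 145 (2000), no. 688.

\bibitem{HHJ} M. Heydenreich, T. Hulshof, and J. Jorritsma. Structures in supercritical scale-free percolation. \emph{Ann. Appl. Probab.} 27 (2017), 2569--2604. arXiv:1604.08180.

\bibitem{LP} R. Lyons and Y. Peres. \emph{Probability on Trees and Networks}. Cambridge University Press, 2016.

\bibitem{Monch} C. M\"onch. Inhomogeneous long-range percolation in the weak decay regime. arXiv:2303.02027.

\bibitem{Monch2} C. M\"onch. Exterior contact exploration for long-range percolation clusters. arXiv:2612.17574.

\bibitem{MK} Y. Moreno Alonso and J. Komj\'athy. From local giants to locality in long-range percolation. arXiv:2607.18011.

\bibitem{NS} C.~M. Newman and L.~S. Schulman. One dimensional $1/|j-i|^s$ percolation models: the existence of a transition for $s\le2$. \emph{Comm. Math. Phys.} 104 (1986), 547--571.

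\end{thebibliography}

\end{document}
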